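\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\eps}{\epsilon}
\newcommand{\bdd}{\mathcal{B}}
\newcommand{\avg}[2]{\left\langle #1 \right\rangle_{#2}}

\begin{document}

\title[Loss and Retention of Information]{Loss and Retention of Information in Majority Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents on a graph start with independent opinions in $\{-1,+1\}$, each correct with probability $p>1/2$, and repeatedly adopt the majority opinion of their neighbors. Tamuz and Tessler conjectured that on large bounded degree graphs the correct opinion can always be recovered from the limiting opinions. They proved this for families of uniformly slow growth, when $p$ is close enough to one.

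We disprove the conjecture. For $p$ close to $1/2$ there are arbitrarily large bounded degree graphs, and an infinite one of nearly linear growth, on which all agents end up wrong with probability bounded away from zero.

We also show that the conjecture is true once $p$ exceeds an absolute constant, even for $n$-vertex graphs with degrees $o(n)$, and that it is true for every $p>1/2$ on families of uniformly subexponential growth. These results hold for both synchronous and asynchronous updates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that each member of a large population makes an independent guess about a binary question, and that each guess is more likely to be right than wrong. A poll taken at this stage reveals the answer. Now let the people talk first, each of them repeatedly switching to the majority view among their neighbors in a social network. Their views become correlated, and it is no longer clear that the answer can be read from where they end up.

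Mossel, Neeman and Tamuz~\cite{MNT} showed that it can when the network is sufficiently symmetric or is a good expander. Tamuz and Tessler~\cite{TT} obtained positive results under growth assumptions, and conjectured that a bound on the degrees is always enough; see also the survey~\cite{MT}. Much of the later work on majority dynamics concerns random graphs (e.g.~\cite{BCOTT,GS}), and to our knowledge the conjecture has remained open.

We show that the answer depends on the quality of the initial guesses. When they are only slightly better than chance the conjecture fails, and a bounded group of agents can lead an arbitrarily large network to the wrong consensus. When they are good enough, in a sense that does not involve the graph at all, it holds. We also extend the theorem of Tamuz and Tessler to the whole range of biases for networks of uniformly subexponential growth.

\subsection{Definitions and the problem}

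We follow the notation of~\cite{TT}. Graphs $G=(V,E)$ are undirected and connected. The set of neighbors of $i$ is $N(i)$, and the degree $d_i=|N(i)|$ is always odd. A self-loop is allowed and counts as one neighbor, although our examples have none. We write $\rho$ for the graph distance, $B(i,r)$ for the ball of radius $r$ around $i$, and $n_r(G,i)$ for the number of vertices at distance exactly $r$ from $i$. For $\Lambda\subseteq V$, the set of edges with exactly one endpoint in $\Lambda$ is $\partial\Lambda$.

The state of the world $S$ is uniform in $\{-1,+1\}$. Fix $\half<p<1$ and put $q=1-p$. Given $S$, the initial opinions $A_0^i$ are independent, and each equals $S$ with probability $p$. In the \emph{synchronous} model
\[
A^i_{t+1}=\sgn\sum_{j\in N(i)}A^j_t,\qquad t=0,1,2,\dots
\]
In the \emph{asynchronous} model the agents have independent Poisson clocks of rate one, and an agent adopts the current majority opinion in $N(i)$ whenever its clock rings.

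A graph with degrees at most $d$ has \emph{slow growth} if
\[
\sum_{r\ge0}\Big(\frac{d+1}{d-1}\Big)^{-r}n_r(G,i)<\infty .
\]
On such graphs, and in particular on finite ones, each opinion eventually has period at most two in the synchronous model and is eventually constant in the asynchronous model (\cite[Theorem~1.1]{TT}, extending~\cite{GO,Moran,GH}). We only consider such graphs. Thus $Z^i=\lim_t A^i_{2t}$ exists, and we let
\[
\delta(G,p)=\inf_{\hat S}\PP[\hat S\ne S],
\]
where $\hat S$ ranges over measurable functions of $(Z^i)_{i\in V}$.

\begin{conjecture*}[{\cite[Conjecture~1.2]{TT}}]
If $G_n$ are finite graphs with uniformly bounded degrees and $|V_n|\to\infty$, then $\delta(G_n,p)\to0$ for every $\half<p<1$.
\end{conjecture*}

Tamuz and Tessler also asked whether some infinite graph has $\delta(G,p)>0$ \cite[Question~1.3]{TT}, and suggested that no slow growth graph does. Their result towards the conjecture concerns the family $\bdd(f,d)$ of graphs with degrees at most $d$ in which $n_r(G,i)\le f(r)$ for all $i$ and $r$.

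\begin{theorem*}[{\cite[Theorem~1.8]{TT}}]
Let $d\ge3$ be odd and $\sum_r(\frac{d+1}{d-1})^{-r}f(r)<\infty$. There is a $p_0=p_0(f,d)<1$ such that for $p>p_0$ we have $\delta(G_n,p)\to0$ along every sequence of finite graphs in $\bdd(f,d)$ with $|V_n|\to\infty$, and $\delta(G,p)=0$ for every infinite $G\in\bdd(f,d)$.
\end{theorem*}

The examples of failure that we know of, due to Berger~\cite{Berger} and, for the final majority vote, to Mossel, Neeman and Tamuz~\cite{MNT}, have unbounded degrees.

\subsection{Results}

All statements apply to both models unless one is specified.

\subsubsection{Loss of information}

Our first result disproves the conjecture and answers the question on infinite graphs.

\begin{theorem}\label{thm:loss}
There are constants $d$ and $p_1>\half$, finite graphs $G_1,G_2,\dots$ with $|V_n|\to\infty$, and an infinite graph $G_\infty$, all with degrees at most $d$, such that for every $\half<p\le p_1$
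\[
\inf_{1\le n\le\infty}\PP\big[Z^i=-S\text{ for all }i\in V_n\big]>0
\qquad\text{and}\qquad
\inf_{1\le n\le\infty}\delta(G_n,p)>0 .
\]
In $G_\infty$ we have $|B(i,r)|=O(r\log r)$ for each fixed $i$, so $G_\infty$ has slow growth.
\end{theorem}

The graphs are chains of expanders, in which each vertex carries leaves that make it reluctant to change its opinion. When the bias is weak, each layer of the chain freezes with about half of its agents on each side. A nearly unanimous layer, however, tips over the next one. Hence if the first layer happens to start out wrong, its opinion travels down the chain and erases everything else.

\subsubsection{Retention without growth assumptions}

The construction needs the bias to be small, both in absolute terms and relative to the minimum degree. The next theorem shows that this cannot be avoided. The estimator is a plain majority vote, with ties counted as errors.

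\begin{theorem}\label{thm:universal}
For every $\half<p<1$ there are $d_0(p)\ge1$ and $c(p)>0$ with the following property. If all degrees of $G$ lie between $d_0(p)$ and $d$, and $\Lambda\subseteq V$ is a finite set with $|\partial\Lambda|\le c(p)|\Lambda|$, then
\[
\PP\Big[\sgn\sum_{i\in\Lambda}Z^i\ne S\Big]\le 2e^{-c(p)|\Lambda|/d}.
\]
One can take $d_0(p)=1$ for $p\ge4/5$ in the synchronous model, and for $p\ge0.99$ in the asynchronous model. In the synchronous model one can always take $d_0(\half+\eps)=O(\eps^{-2}\log(1/\eps))$.
\end{theorem}

\begin{corollary}\label{cor:universal}
Let $p\ge4/5$ in the synchronous model, or $p\ge0.99$ in the asynchronous model. Then $\delta(G_n,p)\to0$ for all finite graphs $G_n$ with maximum degree $o(|V_n|)$. Moreover, $\delta(G,p)=0$ for every infinite bounded degree graph of subexponential growth. Both conclusions hold for every $p>\half$ if the minimum degree is at least $d_0(p)$.
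\end{corollary}

For finite graphs this removes the growth assumption from the theorem of Tamuz and Tessler, and replaces $p_0(f,d)$ by an absolute constant.

The condition that the degrees be $o(|V_n|)$ cannot be relaxed, for any $p<1$. In the synchronous model this follows from Berger's arbitrarily large graphs in which eighteen agents, if they agree, determine all the limiting opinions~\cite{Berger}. In the asynchronous model it follows from the star. With probability $q/e$ its center starts out wrong and does not update before time one. By then most leaves have copied it, with high probability, and so everyone ends up wrong.

The synchronous bound on $d_0$ is optimal up to the logarithm.

\begin{proposition}\label{prop:blowup}
Let $d$ and $p_1$ be as in Theorem~\ref{thm:loss} and let $m$ be odd. In the synchronous model there are arbitrarily large finite graphs, with degrees between $m$ and $dm$, on which $\delta(\cdot,p)$ is bounded away from zero for each $\half<p\le\half+(p_1-\half)/\sqrt m$.
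\end{proposition}

\subsubsection{Families of uniformly subexponential growth}

The growth bound on $G_\infty$ is not uniform in the center of the ball. When a subexponential bound does hold uniformly, the theorem of Tamuz and Tessler is true with $p_0=\half$.

\begin{theorem}\label{thm:subexp}
Let $d\ge3$, let $f$ satisfy $\limsup_r f(r)^{1/r}\le1$, and let $\half<p<1$. There is a $c>0$ such that $\delta(G,p)\le e^{-c|V|}$ for every finite $G\in\bdd(f,d)$. For every infinite $G\in\bdd(f,d)$ we have $\delta(G,p)=0$.
\end{theorem}

This applies, for instance, to every connected subgraph of $\mathbb Z^k$, with self-loops added to make the degrees odd. In~\cite[Theorem~1.7]{TT} the whole range of $p$ was obtained for random subgraphs with an invariant law. Theorem~\ref{thm:subexp} shows that no invariance is needed when the ambient graph has subexponential growth.

Two things are left open. We do not find the exact bias above which the conjecture holds, and we have not optimized the constants $p_1$, $4/5$ and $0.99$. We also do not know whether Theorem~\ref{thm:subexp} extends to the slowly exponential functions $f$ that are allowed in~\cite{TT}.

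\section{Acknowledgments}

The proofs use several ideas from earlier work. Counting disagreeing edges goes back to Goles and Olivos~\cite{GO}. Claim~\ref{clm:bunker} is a version of \cite[Theorem~1.6]{TT}, proved with the edge weights of~\cite{GH,TT}. The term \emph{cohesive} is borrowed from Morris~\cite{Morris}. Expander mixing was applied to majority dynamics in~\cite{MNT}, and mixed states that persist on locally tree-like graphs appear in~\cite{KM,BCOTT}. That a seed at one end of a chain of mean-field systems can destroy a state which is stable in each system alone is the principle of spatial coupling in coding theory~\cite{KRU}, which suggested our construction. The proof of Theorem~\ref{thm:subexp} combines sprinkling, as used in percolation, with the comparison of surface and volume that is familiar from the theory of Gibbs measures.

\section{Proofs}

\subsection{Preliminaries}

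Let $\PP_s$ be the law under which the initial opinions are i.i.d.\ and equal to $+1$ with probability $s$. Thus $\PP_p$ and $\PP_q$ are the laws conditioned on $S=+1$ and on $S=-1$. By the \emph{data} at a vertex we mean its initial opinion and, in the asynchronous model, its clock. For fixed clocks the dynamics is monotone in the initial opinions, and commutes with reversing all of them.

A set $K\subseteq V$ is \emph{cohesive} if each of its vertices has more than half of its neighbors in $K$. A union of cohesive sets is cohesive. In either model, a cohesive set that is unanimous at some time keeps its opinion forever.

\begin{claim}\label{clm:read}
Let $X_1,\dots,X_n\ge0$ be functions of a family of independent random variables, each of which is used by at most $m$ of the $X_i$. Suppose that $\EE e^{\theta X_i}\le C$ for all $i$, where $\theta>0$. Then for each $\eta>0$ there is a $c=c(\theta,C,\eta)>0$ such that each of the events $\pm\sum_i(X_i-\EE X_i)\ge\eta n$ has probability at most $e^{-cn/m}$.
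\end{claim}

\begin{proof}
Finner's inequality~\cite{Finner} states that $\EE\prod_iY_i\le\prod_i(\EE Y_i^m)^{1/m}$ for nonnegative $Y_i$ with this dependence structure. By Taylor's theorem, $\EE e^{s(X_i-\EE X_i)}\le e^{C's^2}$ for $|s|\le\theta/2$, where $C'=C'(\theta,C)$. Take $Y_i=e^{s(X_i-\EE X_i)/m}$ with $s$ of the appropriate sign. Markov's inequality then gives the bound $\exp((C's^2-|s|\eta)n/m)$, and we choose $|s|$ small.
\end{proof}

\subsection{Loss of information}

\subsubsection{The graphs}

Put $\gamma=1/100$. Let $D$ be a large multiple of $8$, and let $w$ be $D$ times a large power of two. Both are chosen in Proposition~\ref{prop:balance}. Put $\lambda=2/\sqrt D$, and assume from now on that $2\lambda^2\le\gamma^3$.

We use the following result of Marcus, Spielman and Srivastava~\cite[Theorem~5.5 and its proof]{MSS}. For every $j\ge0$ there is a simple connected $D$-regular bipartite graph, with $2^jD$ vertices on each side, whose eigenvalues other than $\pm D$ have absolute value at most $2\sqrt{D-1}$. We call these graphs \emph{the expanders}.

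For $1\le n\le\infty$, the graph $G_n$ has a \emph{layer} $W_k$ for each integer $0\le k\le n$, of size
\[
|W_k|=w\cdot2^{\lfloor\log_2\log_2(k+2)\rfloor}.
\]
Thus $|W_0|=|W_1|=w$, and $|W_k|$ lies between $\frac w2\log_2(k+2)$ and $w\log_2(k+2)$. Vertices of the layers are called \emph{hubs}. If $|W_{k+1}|=|W_k|$, we join the two layers by an expander. Otherwise $|W_{k+1}|=2|W_k|$, and we split $W_{k+1}$ into two halves and join each half to $W_k$ by an expander.

Let $h_i\in\{D,2D,3D\}$ be the number of hubs adjacent to the hub $i$. If $i\in W_k$ with $k\ge1$, then $D$ of these, and so at least a third, lie in $W_{k-1}$. Finally, attach $\ell_i$ new leaves to each hub $i$, where
\[
\ell_i=D+1\quad(i\in W_0),\qquad\qquad \ell_i=h_i/4+1\quad(i\notin W_0).
\]
All degrees are odd and at most $d=15D/4+1$, and balls around a fixed vertex of $G_\infty$ have size $O(r\log r)$. The \emph{seed} consists of $W_0$ and its leaves. It is cohesive, and its size does not depend on $n$.

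Write $\avg{x}{k}$ for the average of a function $x$ over $W_k$. If $i$ lies in a layer adjacent to $W_l$, let $P_lx(i)$ be the average of $x$ over $N(i)\cap W_l$. For $|k-l|=1$,
\begin{equation}\label{eq:mixing}
\avg{(P_lx-\avg{x}{l})^2}{k}\le\lambda^2\avg{x^2}{l}.
\end{equation}
Indeed, for $k=l+1$ this is the eigenvalue bound, applied to each half of $W_k$ if there are two. The operator in the opposite direction is the adjoint with respect to the uniform probability measures. Both operators preserve constants, so they have the same norm on functions of mean zero.

Let $Y$ be a set of hubs with density $y_l$ in $W_l$, where $y_l=0$ if there is no such layer. Call $i\in W_k$ \emph{atypical for $Y$} if $|P_l\ind{Y}(i)-y_l|>\gamma$ for some layer $W_l$ adjacent to $W_k$. By~\eqref{eq:mixing} and Markov's inequality, the density of such hubs in $W_k$ is at most
\begin{equation}\label{eq:atypical}
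\lambda^2\gamma^{-2}(y_{k-1}+y_{k+1})\le\gamma\max\{y_{k-1},y_{k+1}\}\le\gamma .
\end{equation}

\subsubsection{The seed takes over}

We define two random sets of hubs, $F_0$ and $F_1$. In the synchronous model, $F_a$ is the set of hubs with $A^i_a=-1$. In the asynchronous model, $F_0=F_1$ is the set of hubs $i$ such that at time one both $i$ and at least three quarters of its leaves hold $-1$. Let $\mathcal E$ be the event that $F_0$ and $F_1$ have density at least $\half-\gamma$ in every layer $W_k$ with $k\ge1$.

\begin{proposition}\label{prop:takeover}
If $\mathcal E$ occurs and the whole seed starts with $-1$, then almost surely $Z^i=-1$ for all $i$.
\end{proposition}

\begin{proof}
The seed holds $-1$ forever, so $W_0\subseteq F_0\cap F_1$. We first show that almost half of each layer keeps the opinion $-1$, and then that the rest of the layer follows.

Put $K_a^0=F_a$. Obtain $K_a^{m+1}$ from $K_a^m$ by deleting each hub outside $W_0$ that has less than a fraction $\half-3\gamma$ of its hub neighbors in $K^m_{1-a}$. We claim that all these sets have density at least $\half-2\gamma$ in every layer. Suppose that this holds for $m$. As the sets decrease, every hub of $F_a\setminus K_a^{m+1}$ has less than a fraction $\half-3\gamma$ of its hub neighbors in $K_{1-a}^m$, and so is atypical for $K^m_{1-a}$. The claim for $m+1$ now follows from~\eqref{eq:atypical}.

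Hence $K_a=\bigcap_mK_a^m$ contains $W_0$ and has density at least $\half-2\gamma$ in every layer. Also, each $i\in K_a\setminus W_0$ has at least a fraction $\half-3\gamma$ of its hub neighbors in $K_{1-a}$. When these hold $-1$, the opinions of all the hub neighbors of $i$ sum to at most
\begin{equation}\label{eq:hold}
6\gamma h_i<h_i/8<\ell_i/2 .
\end{equation}
In the synchronous model the leaves of $i$ hold $A^i_{t-1}$ at each time $t\ge1$. By~\eqref{eq:hold} and induction, $K_0$ holds $-1$ at all even times and $K_1$ holds $-1$ at all odd times. In the asynchronous model $K_0=K_1$. By~\eqref{eq:hold}, this set is cohesive once we add those of its leaves that hold $-1$ at time one. So it holds $-1$ from then on.

Let $Z_a=\lim_tA_{2t+a}$ for $a=0,1$. Each of these two configurations is obtained from the other by taking majorities. (In the asynchronous model they coincide, and we use that every clock rings infinitely often.) Let $Y_a$ be the set of hubs at which $Z_a=+1$, and let $y_k$ be the larger of the densities of $Y_0$ and $Y_1$ in $W_k$. We have shown that $y_0=0$ and that $y_k\le\half+2\gamma$ for all $k$.

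Suppose that $k\ge1$ and $y_{k-1}\le\gamma$, and let $i\in Y_a\cap W_k$. The values of $Z_{1-a}$ at the hub neighbors of $i$ sum to at least $1-\ell_i=-h_i/4$, so at least $3/8$ of these neighbors lie in $Y_{1-a}$. If $i$ were not atypical for $Y_{1-a}$, this fraction would be at most
\[
\tfrac13\cdot2\gamma+\tfrac23\big(\half+3\gamma\big)=0.36<\tfrac38 .
\]
Thus $i$ is atypical, and~\eqref{eq:atypical} gives $y_k\le\gamma\max\{y_{k-1},y_{k+1}\}\le\gamma$. By induction this holds for all $k\ge1$. Therefore $\sup_ky_k\le\gamma\sup_ky_k$, and so every $y_k$ vanishes. All hubs converge to $-1$, and hence so do all leaves.
\end{proof}

\subsubsection{The layers stay balanced}

\begin{proposition}\label{prop:balance}
One can choose $D$, $w$ and $p_1>\half$ so that, in both models, $\PP_p[\mathcal E]\ge\half$ for all $1\le n\le\infty$ and all $\half<p\le p_1$.
\end{proposition}

We begin by localizing the asynchronous dynamics. Choose $R=R(D)\ge1$ with $(d+1)^R/R!\le1/D$, and put $M=d^{R+1}$, which bounds the size of every ball of radius $R$. Let $\mathcal C_i$ be the event that there are a walk $j_1,\dots,j_R$ with $j_1\in B(i,1)$ and times $1\ge t_1>\dots>t_R>0$ such that $j_s$ rings at time $t_s$ for each $s$. A first moment bound gives
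\[
\PP[\mathcal C_i]\le(d+1)^R/R!\le1/D .
\]
The event $\mathcal C_i$ is determined by the data in $B(i,R)$. On its complement, tracing the updates backwards shows that the same data determine the opinions in $B(i,1)$ throughout $[0,1]$.

\begin{claim}\label{clm:half}
There is an absolute constant $C$ such that in the asynchronous model, if $w\ge DM^2$, then for every layer $W_k$ with $k\ge1$
\[
\frac1{|W_k|}\sum_{i\in W_k}\PP_{1/2}[i\in F_0]\ge\frac12-\frac\gamma8-\frac CD .
\]
\end{claim}

\begin{proof}
We work under $\PP_{1/2}$, and let $t\le1$. The variable $A^i_t\ind{\mathcal C_i^c}$ has mean zero by symmetry, and depends only on the data in $B(i,R)$. Hence $|\EE A^i_tA^j_t|\le2/D$ when $\rho(i,j)>2R$. At most $M^2$ vertices lie within distance $2R$ of $i$, so every layer satisfies
\[
\EE\avg{A_t}{l}^2\le2/D+M^2/w\le\lambda^2 .
\]
Let $\phi_i(t)$ be the average opinion of the hub neighbors of $i$. On $W_k$ it is a fixed convex combination of $P_{k-1}A_t$ and, if that layer exists, $P_{k+1}A_t$. By~\eqref{eq:mixing} we have $\avg{(P_lA_t)^2}{k}\le\avg{A_t}{l}^2+\lambda^2$, and therefore
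\begin{equation}\label{eq:field}
\avg{\EE\phi(t)^2}{k}\le2\lambda^2=8/D .
\end{equation}

Give a leaf the value $-1$ at time $t$ if its clock has rung by then, and otherwise give it its initial opinion. Let $L_i(t)$ be the average of these values over the leaves of $i$. It is nonincreasing in $t$, with mean $-(1-e^{-t})$ and variance at most $1/\ell_i\le4/D$. As long as $i$ has held $-1$ from the start, $L_i(t)$ is the true average opinion of its leaves.

Put $\tau=\gamma/4$, and consider the following events for $i\in W_k$.
\begin{enumerate}
\item $A^i_0=-1$, and $i$ does not ring during $[0,\tau]$.
\item $L_i(\tau)\le-\tau/2$ and $L_i(1)\le-1/2$.
\item $\phi_i(t)\le\tau/8$ at each time $t\le1$ at which $i$ rings.
\end{enumerate}
The first has probability $\half e^{-\tau}\ge\half-\gamma/8$. The second fails with probability $O(1/D)$, by Chebyshev's inequality. The clock of $i$ rings at rate one whatever the past, so the expected number of rings violating the third is $\int_0^1\PP_{1/2}[\phi_i(t)>\tau/8]\,dt$. By~\eqref{eq:field}, the average of this over $W_k$ is at most $512/(\tau^2D)$.

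Suppose that all three events occur. At a ring of $i$ in $(\tau,1]$, provided that $i$ has held $-1$ so far, the opinions of its neighbors sum to at most $h_i\tau/8-\ell_i\tau/2<0$. Thus $i$ holds $-1$ throughout $[0,1]$. Since $L_i(1)\le-1/2$, it follows that $i\in F_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Fix $D$ so large that $\gamma/8+(C+1)/D\le\gamma/3$. This fixes $d$, $R$ and $M$. Assume that $w\ge DM^2$.

For $a\in\{0,1\}$ let $I_i$ be the indicator of $\{i\in F_a\}$ in the synchronous model, and of $\{i\in F_a\}\setminus\mathcal C_i$ in the asynchronous model. In both cases $I_i$ depends only on the data in $B(i,R)$, and $\avg{\EE_{1/2}I}{k}\ge\half-\gamma/3$ for $k\ge1$. In the synchronous model this is because $\EE_{1/2}I_i=\half$ by symmetry. In the asynchronous model it follows from Claim~\ref{clm:half}.

By Pinsker's inequality, the laws of $M$ initial opinions under $\PP_p$ and under $\PP_{1/2}$ are at total variation distance at most $(p-\half)\sqrt{2M}$. Set
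\[
p_1=\frac12+\frac{\gamma}{3\sqrt{2M}} .
\]
Then $\avg{\EE_pI}{k}\ge\half-2\gamma/3$ for $\half<p\le p_1$. The data at each vertex are used by at most $M$ of the $I_i$. By Claim~\ref{clm:read}, $F_a$ has density below $\half-\gamma$ in $W_k$ with probability at most $e^{-c|W_k|}$, where $c>0$ depends only on $M$. Hence
\[
\PP_p[\mathcal E^c]\le2\sum_{k\ge1}e^{-cw\log_2(k+2)/2},
\]
which is at most $\half$ once $w$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
The event $\mathcal E$ is decreasing in the initial opinions. Its probability is therefore still at least $\half$ after conditioning on the seed starting with $-1$. The seed has $w(D+2)$ vertices, so Proposition~\ref{prop:takeover} gives
\[
\PP_p[Z\equiv-1]\ge\beta:=\half q^{w(D+2)}
\]
for every $n$. By symmetry $\PP[Z\equiv-S]\ge\beta$. By monotonicity we also have $\PP_q[Z\equiv-1]\ge\beta$. An estimator takes a single value on the event $\{Z\equiv-1\}$, and so it errs with probability at least $\beta/2$.
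\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
Replace each vertex of $G_n$ by $m$ copies, and join all copies of adjacent vertices. At each time $t\ge1$ the copies of $i$ share an opinion, which we call $A^i_t$. Let $A_0^i$ be the majority of their initial opinions.

For $t\ge1$, the configuration $A_{t+1}$ is the majority update of $A_t$ on $G_n$, and the leaves of a hub $i$ hold $A^i_{t-1}$ at time $t$. The copies of the seed form a cohesive set. So the proof of Proposition~\ref{prop:takeover} applies unchanged when all these copies start with $-1$.

The indicator of $\{i\in F_a\}$ still has mean $\half$ under $\PP_{1/2}$. It now depends on at most $mM$ initial opinions, each of which is used by at most $M$ indicators. The proof of Proposition~\ref{prop:balance} therefore applies when $(p-\half)\sqrt{2mM}\le\gamma/3$. We conclude as above, with $\beta=\half q^{mw(D+2)}$.
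\end{proof}

\subsection{Retention without growth assumptions}

By symmetry we work under $\PP_p$, and call the opinion $-1$ \emph{wrong}. Let $N_\Lambda$ be the number of $i\in\Lambda$ with $Z^i=-1$. We must show that $N_\Lambda<|\Lambda|/2$ with high probability.

A standard argument bounds the number of opinion changes by the number of edges that disagree initially, but that number grows with the degrees. The point of both proofs below is that agents of high degree quickly forget their initial errors, so that only a bounded amount of disagreement per agent is available to spread them.

\subsubsection{The synchronous model}

Let $X_i=d_i\ind{\{A^i_1=-1\}}$.

\begin{claim}\label{clm:sync}
$N_\Lambda\le2|\partial\Lambda|+\sum_{i\in\Lambda}X_i$.
\end{claim}

\begin{proof}
For sets $Q_0,Q_1\supseteq V\setminus\Lambda$, let $\Phi$ be the number of ordered pairs $(i,j)$ with $j\in N(i)$ and $\ind{Q_0}(i)\ne\ind{Q_1}(j)$. Start with $Q_0=V\setminus\Lambda$ and $Q_1=Q_0\cup\{i\in\Lambda:A_1^i=-1\}$. Then $\Phi\le2|\partial\Lambda|+\sum_{i\in\Lambda}X_i$.

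As long as some vertex outside one of the two sets has more than half of its neighbors in the other, add it to the first. Each step lowers $\Phi$ by at least one. So when the procedure stops, $|Q_0\cap\Lambda|$ is at most the initial value of $\Phi$. By induction on time, the final $Q_1$ contains all wrong agents at every odd time, and the final $Q_0$ contains all wrong agents at every positive even time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}, synchronous model]
If $d_i=k$, then
\[
\PP_p[A_1^i=-1]\le2^{k-1}q^{(k+1)/2}p^{(k-1)/2}=q(4pq)^{(k-1)/2}.
\]
Hence $\EE_pe^{\theta X_i}\le1+(4pq)^{-1/2}$ for $\theta=-\half\log(4pq)$, whatever the degree. Also,
\[
\EE_pX_i\le\mu:=\sup_{k\ge d_0,\ k\text{ odd}}kq(4pq)^{(k-1)/2}.
\]
For $p\ge4/5$ and $d_0=1$ we have $\mu\le\max_k\frac k5(\frac45)^{k-1}<0.41$. For $p=\half+\eps$ we have $4pq=1-4\eps^2$, so $\mu\le1/4$ for some $d_0=O(\eps^{-2}\log(1/\eps))$.

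Each initial opinion is used by at most $d$ of the $X_i$. By Claim~\ref{clm:read}, $\sum_{i\in\Lambda}X_i\le0.45|\Lambda|$ except with probability $e^{-c|\Lambda|/d}$, for some $c=c(p)>0$. We may assume that $c\le0.01$, and then Claim~\ref{clm:sync} gives $N_\Lambda<|\Lambda|/2$.
\end{proof}

\subsubsection{The asynchronous model}

Here some initial errors survive for a long time, and we track them separately. Let $U_t$ be the set of agents that start out wrong and have not rung by time $t$. Put
\[
u_i(t)=|N(i)\cap U_t|,\qquad m_i=\frac{d_i+1}2,\qquad\alpha=\sqrt{2q}<1,\qquad\alpha_t=\alpha e^{-t/2}.
\]
The variable $u_i(t)$ is binomial with parameters $d_i$ and $qe^{-t}=\alpha_t^2/2$. Its mean and variance are thus at most $\alpha_t^2m_i$. Define
\[
x_i(t)=\big(u_i(t)-\alpha_tm_i\big)_+,\qquad X_i=\int_0^\infty x_i(t)\,dt .
\]

\begin{claim}\label{clm:excess}
We have $\EE_pX_i\le\half\log\frac1{1-\alpha}$, and $\EE_pX_i\to0$ as $d_i\to\infty$. There are $\theta>0$ and $C$, depending only on $p$, such that $\EE_pe^{\theta X_i}\le C$.
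\end{claim}

\begin{proof}
We omit the index $i$. For $a>b$ we have $(u-a)_+\le(u-b)^2/(4(a-b))$. Taking $a=\alpha_tm$ and $b=\EE_pu(t)$ gives
\[
\EE_px(t)\le\frac{\alpha_t^2m}{4(\alpha_t-\alpha_t^2)m}=\frac{\alpha_t}{4(1-\alpha_t)},
\]
and the integral of the right hand side is $\half\log\frac1{1-\alpha}$. For fixed $t$, the Chernoff bound shows that $\EE_px(t)\to0$ as the degree grows. The second assertion follows by dominated convergence.

Let $\sigma=\inf\{t:u(t)>\alpha_tm\}$. If $\sigma=\infty$ then $X=0$. Otherwise $u(\sigma)\ge\alpha_\sigma m>0$, by right continuity. For $j\ge1$ let $t_j$ be the first $t\ge0$ with $\alpha_tm\le j$. If $u(\sigma)=j$ then $\sigma\ge t_j$, and so $u(t_j)\ge j$. Since $\EE_pu(t_j)\le\alpha j$, the Chernoff bound gives
\[
\PP_p[\sigma<\infty,\ u(\sigma)=j]\le\nu^j,\qquad\nu=\alpha e^{1-\alpha}<1 .
\]
Now $X\le\int_\sigma^\infty u(t)\,dt$. Given that $u(\sigma)=j$, the strong Markov property shows that this integral is a sum of $j$ independent standard exponential variables. Hence $\EE_pe^{\theta X}\le\sum_{j\ge0}(\nu/(1-\theta))^j$, which is finite for $\theta<1-\nu$.
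\end{proof}

\begin{claim}\label{clm:async}
Let $0<\eta\le1$. With probability at least $1-e^{-\eta^2|\Lambda|/(d+1)}$,
\[
N_\Lambda\le(1-\alpha)^{-4(1+\eta)}\Big(|\partial\Lambda|+\eta|\Lambda|+\frac{2(1+\eta)}{1-\alpha}\sum_{i\in\Lambda}X_i\Big).
\]
\end{claim}

\begin{proof}
We define an increasing family of sets $Q_t$, starting from $Q_0=V\setminus\Lambda$. Let $b_i(t)=|N(i)\cap Q_t|$. Call $i\notin Q_t$ \emph{eligible} if $b_i(t)+u_i(t)\ge m_i$. An agent joins $Q$ when its clock rings, if it was eligible just before.

By induction over the rings in $\Lambda$, every agent that is wrong at time $t$ lies in $Q_t\cup U_t$. Eventually $U_t\cap\Lambda$ is empty. Hence $N_\Lambda\le\sup_t\Phi_t$, where
\[
\Phi_t=|\partial Q_t|+|Q_t\cap\Lambda|,\qquad\Phi_0=|\partial\Lambda| .
\]

When $i$ joins $Q$, the value of $\Phi$ increases by at most $J_i=2(m_i-b_i)_+\le d+1$. If $i$ is eligible then $m_i-b_i\le u_i$, and so
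\[
(1-\alpha_t)(m_i-b_i)\le u_i-\alpha_tm_i+\alpha_tb_i\le x_i(t)+\alpha_tb_i .
\]
Put $x_\Lambda(t)=\sum_{i\in\Lambda}x_i(t)$. Since $\sum_{i\notin Q_t}b_i=|\partial Q_t|\le\Phi_t$, we obtain
\begin{equation}\label{eq:drift}
\sum_{i\text{ eligible}}J_i\le\frac2{1-\alpha_t}\big(\alpha_t\Phi_t+x_\Lambda(t)\big).
\end{equation}

Define deterministic functions $s_t$ and $g_t$ by
\[
s_0=\frac\eta{d+1},\qquad g_t=\frac{2(1+\eta)s_t}{1-\alpha_t},\qquad\frac{ds_t}{dt}=-\alpha_tg_t .
\]
As $\int_0^\infty\frac{2\alpha_t}{1-\alpha_t}\,dt=4\log\frac1{1-\alpha}$, we have $s_0(1-\alpha)^{4(1+\eta)}\le s_t\le s_0$. In particular $s_tJ_i\le\eta$, and so $e^{s_tJ_i}-1\le(1+\eta)s_tJ_i$. Consider
\[
\Psi_t=\exp\Big(s_t\Phi_t-\int_0^tg_rx_\Lambda(r)\,dr\Big).
\]
This process is bounded and is driven by finitely many clocks. Its drift, divided by $\Psi_t$, is at most
\[
-\alpha_tg_t\Phi_t-g_tx_\Lambda(t)+(1+\eta)s_t\sum_{i\text{ eligible}}J_i ,
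\]
which is nonpositive by~\eqref{eq:drift}. So $\Psi$ is a positive supermartingale. By the maximal inequality, except with probability $e^{-s_0\eta|\Lambda|}$, we have for all $t$
\[
s_t\Phi_t\le s_0|\partial\Lambda|+s_0\eta|\Lambda|+\frac{2(1+\eta)s_0}{1-\alpha}\sum_{i\in\Lambda}X_i .
\]
Dividing by $s_t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}, asynchronous model]
Let $\mu$ be the supremum of $\EE_pX_i$ over all degrees $d_i\ge d_0$. By Claim~\ref{clm:excess} we can choose $d_0$ so that
\begin{equation}\label{eq:mu}
2(1-\alpha)^{-5}\mu<\half .
\end{equation}
If $p\ge0.99$ then $\alpha<0.15$, and the left hand side is at most $0.85^{-5}\log(1/0.85)<0.37$ already for $d_0=1$.

By~\eqref{eq:mu} there is an $\eta=\eta(p)>0$ for which the bound in Claim~\ref{clm:async} is less than $|\Lambda|/2$ whenever $|\partial\Lambda|\le\eta|\Lambda|$ and $\sum_{i\in\Lambda}X_i\le(\mu+\eta)|\Lambda|$. Each $X_i$ depends only on the data in $N(i)$. By Claims~\ref{clm:read} and~\ref{clm:excess}, the last inequality fails with probability at most $e^{-c'|\Lambda|/d}$, for some $c'=c'(p)>0$. The theorem follows with $c(p)=\min\{c',\eta^2/2\}$.
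\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
For a finite graph take $\Lambda=V$. If $G$ is infinite and has subexponential growth, then $\liminf_rn_{r+1}(G,i)/|B(i,r)|=0$. Since $|\partial B(i,r)|\le d\,n_{r+1}(G,i)$, Theorem~\ref{thm:universal} applies to arbitrarily large balls.
\end{proof}

\subsection{Families of uniformly subexponential growth}

Fix $f$, $d$ and $p$ as in Theorem~\ref{thm:subexp}, and let $G\in\bdd(f,d)$. All constants in this section depend only on $f$, $d$ and $p$.

We will estimate $S$ by counting balls that end up unanimous. Unanimity on the wrong opinion is less likely than on the right one, by a factor that is exponential in the volume of the ball. The rest of the graph can affect the comparison only by a factor that is exponential in its surface.

\begin{claim}\label{clm:bunker}
There is an $r_0$ such that each vertex $i$ belongs to a cohesive set $K_i\subseteq B(i,r_0)$.
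\end{claim}

\begin{proof}
Put $a=(d+1)/(d-1)$ and choose $r_0$ with $d\,f(r_0)a^{-r_0}<1$. Give an edge the weight $a^{-r}$, where $r$ is the distance from $i$ to its nearer endpoint. The edge boundary of $B(i,r_0)$ then has total weight less than one.

Starting from this ball, repeatedly delete a vertex that has fewer than half of its neighbors in the current set. If it has degree $k$, then at least $(k+1)/2$ edges leave the boundary and at most $(k-1)/2$ enter it. Their weights differ by a factor of at most $a$, and $a(k-1)\le k+1$, so the weight of the boundary does not increase. Deleting $i$ would lower it by at least one, which is impossible. The set that remains is cohesive and contains $i$.
\end{proof}

For a ball $\Lambda=B(o,R)$, define the \emph{frozen dynamics} by holding all agents outside $\Lambda$ at $+1$, while those inside use their own initial opinions and clocks. Let $H$ be the event that, in the frozen dynamics, all of $\Lambda$ holds $+1$ at all large even times. Let $\Sigma$ be the union of the sets $K_j$ with $\rho(o,j)=R+1$, and put
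\[
H'=H\cap\{A_0^j=+1\text{ for all }j\in\Sigma\}.
\]
Both events depend only on the data in $B(o,R+r_0+1)$, and
\begin{equation}\label{eq:sandwich}
H'\subseteq\{Z\equiv+1\text{ on }\Lambda\}\subseteq H .
\end{equation}
The second inclusion follows from monotonicity. For the first, note that $\Sigma$ is cohesive and contains every outside neighbor of $\Lambda$. If it starts with $+1$, then the true and the frozen dynamics agree on $\Lambda$.

\begin{claim}\label{clm:sprinkle}
There is an $\eps>0$ such that if $1\le n_{R+1}(G,o)\le\eps|\Lambda|$, then $\PP_q[H]\le\half\PP_p[H']$.
\end{claim}

\begin{proof}
Write $\sigma=n_{R+1}(G,o)$, and let $b=d^{2r_0+1}$, which bounds the size of every ball of radius $2r_0$. Since $H$ is increasing and $|\Sigma|\le b\sigma$,
\begin{equation}\label{eq:surface}
\PP_p[H']\ge p^{b\sigma}\,\PP_p[H].
\end{equation}

All but at most $b\sigma$ vertices $j\in\Lambda$ satisfy $B(j,r_0)\subseteq\Lambda$. Choosing greedily among them, we find at least $|\Lambda|/b-\sigma$ disjoint cohesive sets $K_j\subseteq\Lambda$.

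Let $\omega$ and $\xi$ be independent configurations of initial opinions, with laws $\PP_p$ and $\PP_{q/p}$. Their pointwise minimum has law $\PP_q$. Suppose that $H$ occurs for this minimum. Then $H$ occurs for $\omega$, with the same clocks. Moreover, $\xi$ is not identically $-1$ on any of the chosen sets $K_j$, since such a set would hold $-1$ forever. These two conclusions are independent events. With $\kappa=(1-q/p)^b>0$ we obtain
\begin{equation}\label{eq:volume}
\PP_q[H]\le(1-\kappa)^{|\Lambda|/b-\sigma}\,\PP_p[H].
\end{equation}
Combining~\eqref{eq:surface} and~\eqref{eq:volume} with $|\Lambda|\ge\sigma/\eps$ gives
\[
\PP_q[H]\le\Big(p^{-b}(1-\kappa)^{1/(b\eps)-1}\Big)^{\sigma}\,\PP_p[H'] .
\]
For small $\eps$ the expression in parentheses is at most $\half$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Choose $R_1$ so that $\sum_{r\le R_1+1}f(r)<(1+\eps)^{R_1+1}$. Since $\delta(G,p)\le\half$ always holds, we may assume that $|V|>d^{R_1+1}$. Then every vertex $o$ has a radius $R\le R_1$ that satisfies the hypothesis of Claim~\ref{clm:sprinkle}. Indeed, the spheres of radius up to $R_1+1$ are nonempty, and otherwise we would have $|B(o,R_1+1)|\ge(1+\eps)^{R_1+1}$.

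Put $R_2=R_1+r_0+1$. Choose vertices $o_1,\dots,o_m$ such that the balls $B(o_k,R_2)$ are disjoint. We can take $m\ge|V|/d^{2R_2+1}$ if $G$ is finite, and $m$ arbitrarily large if it is infinite. Around each $o_k$ choose a ball $\Lambda_k$ as above, with corresponding events $H_k$ and $H'_k$. The event $H_k'$ occurs whenever all of $B(o_k,R_2)$ starts with $+1$, so $\PP_p[H_k']\ge\zeta:=p^{d^{R_2+1}}$.

We estimate $S$ by the sign of
\[
T=\sum_{k=1}^m\Big(\ind{\{Z\equiv+1\text{ on }\Lambda_k\}}-\ind{\{Z\equiv-1\text{ on }\Lambda_k\}}\Big).
\]
Let $\bar H_k$ be the event obtained from $H_k$ by reversing all opinions. By~\eqref{eq:sandwich} and its mirror image, $T\ge\sum_k(\ind{H'_k}-\ind{\bar H_k})$. Under $\PP_p$ these summands are independent and lie in $[-1,1]$. By Claim~\ref{clm:sprinkle}, each has mean
\[
\PP_p[H'_k]-\PP_q[H_k]\ge\zeta/2 .
\]
Hoeffding's inequality gives $\PP_p[T\le0]\le e^{-m\zeta^2/8}$, and by symmetry the same bound holds for $\PP_q[T\ge0]$. Therefore $\delta(G,p)\le e^{-m\zeta^2/8}$, which proves both assertions.
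\end{proof}

\begin{thebibliography}{99}

\bibitem{BCOTT}
I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz and L.-Y.~Tan,
\emph{Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs},
Stochastic Process. Appl. \textbf{126} (2016), 2719--2733.

\bibitem{Berger}
E.~Berger,
\emph{Dynamic monopolies of constant size},
J. Combin. Theory Ser. B \textbf{83} (2001), 191--200.

\bibitem{Finner}
H.~Finner,
\emph{A generalization of H\"older's inequality and some probability inequalities},
Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{GH}
Y.~Ginosar and R.~Holzman,
\emph{The majority action on infinite graphs: strings and puppets},
Discrete Math. \textbf{215} (2000), 59--72.

\bibitem{GS}
G.~Goel and A.~Sah,
\emph{Majority dynamics on sparse random graphs},
arXiv:2609.14957 (2026).

\bibitem{GO}
E.~Goles and J.~Olivos,
\emph{Periodic behaviour of generalized threshold functions},
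Discrete Math. \textbf{30} (1980), 187--189.

\bibitem{KM}
Y.~Kanoria and A.~Montanari,
\emph{Majority dynamics on trees and the dynamic cavity method},
Ann. Appl. Probab. \textbf{21} (2011), 1694--1748.

\bibitem{KRU}
S.~Kudekar, T.~Richardson and R.~Urbanke,
\emph{Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC},
IEEE Trans. Inform. Theory \textbf{57} (2011), 803--834.

\bibitem{MSS}
A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava,
\emph{Interlacing families I: bipartite Ramanujan graphs of all degrees},
Ann. of Math. \textbf{182} (2015), 307--325.

\bibitem{Moran}
G.~Moran,
\emph{On the period-two-property of the majority operator in infinite graphs},
Trans. Amer. Math. Soc. \textbf{347} (1995), 1649--1667.

\bibitem{Morris}
S.~Morris,
\emph{Contagion},
Rev. Econom. Stud. \textbf{67} (2000), 57--78.

\bibitem{MNT}
E.~Mossel, J.~Neeman and O.~Tamuz,
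\emph{Majority dynamics and aggregation of information in social networks},
Auton. Agents Multi-Agent Syst. \textbf{28} (2014), 408--429.

\bibitem{MT}
E.~Mossel and O.~Tamuz,
\emph{Opinion exchange dynamics},
Probab. Surv. \textbf{14} (2017), 155--204.

\bibitem{TT}
O.~Tamuz and R.~J.~Tessler,
\emph{Majority dynamics and the retention of information},
Israel J. Math. \textbf{206} (2015), 483--507. Statement numbers refer to arXiv:1307.4035.

\end{thebibliography}

\end{document}
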